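\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}
\allowdisplaybreaks
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\numberwithin{equation}{section}
\def\R{{\mathbb R}}
\def\E{{\mathbb E}}
\def\P{{\mathbb P}}
\def\LL{{\mathcal L}}
\def\1{{\bf 1}}
\newcommand{\av}[2]{\langle #1\rangle_{#2}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator*{\osc}{osc}

\begin{document}
\title[Jump operators of arbitrarily varying order]
{Weak Harnack inequality and interior regularity for jump operators
of arbitrarily varying order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove Krylov--Safonov estimates for non-divergence form L\'evy-type
operators that have no common order and no common length scale. At each point
the operator is compared with an isotropic unimodal L\'evy generator, which may
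depend on the point in an arbitrary way. The weak Harnack inequality holds
under a single tail condition, and this condition is necessary. For even kernels
comparable to $|y|^{-d-\alpha(x)}$ near the origin, we deduce that bounded
solutions are continuous for every function $\alpha$ with values in $[0,2)$, and
H\"older continuous if $\inf\alpha>0$. We also treat random walks with an
arbitrary state dependent step size and prove a one-radius Liouville theorem.
\end{abstract}
\maketitle

\noindent{\bf MSC 2020}: Primary 35B65, 60J45; Secondary 35R09, 60J76.

\section{Introduction and setting}\label{s:intro}

This paper is about the interior regularity theory of jump operators whose
order and jump size may change from one point to the next without any
restriction. Two examples motivate the problem. The first is the operator of
variable order
\begin{equation}\label{e:varorder}
\LL u(x)=\mathrm{p.v.}\int_{\R^d}\big(u(x+y)-u(x)\big)n(x,y)\,dy ,
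\end{equation}
where $n(x,y)$ is comparable to $|y|^{-d-\alpha(x)}$ for $|y|<1$. The second is
the generator
\begin{equation}\label{e:onestep}
\LL u(x)=\int_{\R^d}u(x+y)P_x(dy)-u(x)
\end{equation}
of a centered random walk whose step from $x$ is spread over a ball of radius
$r(x)$. Do estimates of Krylov--Safonov type survive when $\alpha$ and $r$ are
arbitrary functions? We show that they do, as a consequence of one theorem on
general L\'evy-type operators.

Let $d\ge1$ and $B_r=B(0,r)$. A \emph{L\'evy generator} acts on
$\phi\in C_b^2(\R^d)$ by
\begin{align*}
L\phi(x)={}&\tr\big(aD^2\phi(x)\big)+b_r\cdot\nabla\phi(x)\\
&+\int\big(\phi(x+y)-\phi(x)-\1_{\{|y|<r\}}\,y\cdot\nabla\phi(x)\big)\nu(dy).
\end{align*}
Here $a$ is a non-negative definite symmetric matrix and $\nu$ is a L\'evy
measure. The radius $r>0$ is arbitrary, and $b_r\in\R^d$ depends on it in such a
way that $L$ does not. We measure the size of $L$ at scale $r$ by Pruitt's
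function \cite{Pr},
$$
\Phi(r)=\frac{\tr a}{r^2}+\frac{|b_r|}{r}
+\int\Big(1\wedge\frac{|y|^2}{r^2}\Big)\nu(dy).
$$
A \emph{profile} is a non-zero pair $(\sigma,k)$, where $\sigma\ge0$ and
$k:(0,\infty)\to[0,\infty)$ is a non-increasing function with
$\int(1\wedge|y|^2)k(|y|)\,dy<\infty$. Thus profiles are the characteristics of
isotropic unimodal L\'evy processes. For a profile we put
\begin{gather*}
K(r)=\frac1{r^2}\Big(d\sigma+\int_{|y|<r}|y|^2k(|y|)\,dy\Big),\qquad
N(r)=\int_{|y|\ge r}k(|y|)\,dy,\\
h(r)=K(r)+N(r).
\end{gather*}
We say that $L$ \emph{dominates} the profile if $a\ge\sigma I$ and
$\nu(dy)\ge k(|y|)\,dy$.

Let $D\subset\R^d$ be open. For each $x\in D$ let $L_x$ be a L\'evy generator,
with L\'evy measure $\nu_x$ and Pruitt function $\Phi_x$, and set
$\LL\phi(x)=L_x\phi(x)$. Our ellipticity hypotheses are as follows.

\medskip\noindent
\textbf{(H1)} For every $x\in D$, the generator $L_x$ dominates a profile
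$(\sigma_x,k_x)$. The functions associated with this profile are denoted by
$K_x$, $N_x$ and $h_x$.

\medskip\noindent
\textbf{(H2)} There are $\Lambda\ge1$ and $R_0\in(0,\infty]$ such that
$\Phi_x(r)\le\Lambda h_x(r)$ for all $x\in D$ and $0<r\le R_0$.

\medskip
The profiles at different points need not be related in any way. The measures
$\nu_x$ may be non-symmetric and may have singular parts. One more condition is
needed to prevent the process from leaving a ball by a long jump before it has
moved inside the ball. Given $A\ge1$, the \emph{tail condition} at the point $x$
and the scale $r$ is

\medskip\noindent
\textbf{(T$_r$)}\qquad $h_x(r)\le A K_x(r)$.

\medskip
We treat analytic and probabilistic solutions together. Let $f\ge0$ be a
constant. A bounded Borel function $u$ on $\R^d$ is a \emph{supersolution} of
$\LL u\le f$ in $D$ if it has one of the following two properties.

\medskip\noindent
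\textbf{(V)} The function $u$ is lower semi-continuous in $D$. If
$\phi\in C_b^2(\R^d)$ and $u-\phi$ has a local minimum equal to $0$ at $z\in D$,
then
$$
L_z\phi(z)+\int(u-\phi)(z+y)\,\nu_z(dy)\le f .
$$

\noindent
\textbf{(P)} The coefficients of $L_x$ are Borel in $x$, and $\Phi_x(1)$ is
locally bounded in $D$. For every open ball $B$ with $\overline B\subset D$ and
every $x\in B$, there is an adapted c\`adl\`ag process $X$ with $X_0=x$, on a
filtered space satisfying the usual conditions, such that:
\begin{itemize}
\item the exit time $\tau$ of $X$ from $B$ is a.s.\ finite;
\item $\phi(X_{t\wedge\tau})-\int_0^{t\wedge\tau}\LL\phi(X_s)\,ds$ is a
martingale for all $\phi\in C_b^2(\R^d)$;
\item $u(X_{t\wedge\tau})-f\cdot(t\wedge\tau)$ is a right-continuous
supermartingale.
\end{itemize}

\medskip
We call $u$ a \emph{solution} of $|\LL u|\le f$ if both $u$ and $-u$ are
supersolutions. They are allowed to be supersolutions for two different
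operators, in which case all hypotheses and suprema below refer to both.

Property \textbf{(V)} is the viscosity definition. It needs no measurability in
$x$, and classical supersolutions have it. Property \textbf{(P)} covers harmonic
functions that are not known in advance to be continuous. Indeed, let $X$ be a
Hunt process with the first two properties in \textbf{(P)}, and let
$u(x)=\E_xu(X_\tau)$ for all $B$ and $x\in B$. By the strong Markov property and
the optional section theorem, $u(X_{t\wedge\tau})$ is a right-continuous
martingale.

Our first main result is the following. We write $\av{u}{E}$ for the Lebesgue
mean of $u$ over $E$, and $u_\pm=(\pm u)\vee0$.

\begin{thm}[weak Harnack inequality]\label{t:whi}
Assume \textbf{(H1)}--\textbf{(H2)}. Let $R\le R_0$ and $B(x_0,2R)\subset D$,
and suppose that \textbf{(T$_R$)} holds at every point of $B(x_0,R)$. There are
$\varepsilon\in(0,1)$ and $C_1$, depending only on $d,\Lambda,A$, such that every
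supersolution of $\LL u\le f$ with $u\ge0$ in $B(x_0,2R)$ satisfies
$$
\av{u^\varepsilon}{B(x_0,R/2)}^{1/\varepsilon}\le
C_1\bigg(\inf_{B(x_0,R/2)}u+
\sup_{x\in B(x_0,R)}\frac{f+\int u_-(x+y)\,\nu_x(dy)}{h_x(R)}\bigg).
$$
\end{thm}

The tail condition is necessary even for constant coefficients, and the
monotonicity of $k_x$ cannot be dropped; see Subsection \ref{ss:sharp}. The second
main result concerns continuity.

\begin{thm}\label{t:cont}
Assume \textbf{(H1)}--\textbf{(H2)}. Let $0<\rho\le R\le R_0$ and
$B(x_0,R)\subset D$. Let $u$ be a solution of $|\LL u|\le f$, and put
$\mathcal N=\|u\|_\infty+\sup_{x\in B(x_0,R)}f/h_x(R)$. There are $\gamma>0$ and
$C_2$, depending only on $d,\Lambda,A$, with the following properties.
\begin{itemize}
\item[(a)] If \textbf{(T$_r$)} holds for all $x\in B(x_0,R)$ and $r\in[\rho,R]$,
then
$$
\osc_{B(x_0,\rho)}u\le C_2\,\mathcal N\,(\rho/R)^\gamma .
$$
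\item[(b)] If, for all $x\in B(x_0,R)$, condition \textbf{(T$_R$)} holds and
$r\mapsto r^dk_x(r)$ is non-increasing on $(0,R]$, then
$$
\osc_{B(x_0,\rho)}u\le C_2\,\mathcal N\,\big(\log(2R/\rho)\big)^{-\gamma}.
$$
\end{itemize}
\end{thm}

For the two motivating examples we obtain the following statements.

\begin{corollary}[arbitrary variable order]\label{c:order}
Let $\alpha:D\to[0,2)$ be any function. Let $\LL$ be given by \eqref{e:varorder},
where $n(x,y)=n(x,-y)\ge0$ and
$$
\Lambda_0^{-1}\le n(x,y)|y|^{d+\alpha(x)}\le\Lambda_0\quad(0<|y|<1),\qquad
\int_{|y|\ge1}n(x,y)\,dy\le\Lambda_0 .
$$
Then every solution of $|\LL u|\le f$ is continuous in $D$. If
$B(x_0,1)\subset D$, then
$$
\osc_{B(x_0,\rho)}u\le C_3(\|u\|_\infty+f)\big(\log(2/\rho)\big)^{-\gamma},
\qquad 0<\rho\le1,
$$
with $C_3$ and $\gamma>0$ depending only on $d$ and $\Lambda_0$. If
$\alpha\ge\alpha_0>0$, the last factor can be replaced by $\rho^\gamma$, with
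constants that also depend on $\alpha_0$.
\end{corollary}

Let $\lambda\in(0,1)$. A \emph{$\lambda$-step of radius $r$} is a probability
measure $P$ on $\overline B_r$ with mean zero such that
$P(dy)\ge\lambda r^{-d}\1_{\{|y|<\lambda r\}}\,dy$.

\begin{corollary}[arbitrary step size]\label{c:step}
Let $r:D\to(0,\infty)$ be any function. Let $\LL$ be given by \eqref{e:onestep},
where $P_x$ is a $\lambda$-step of radius $r(x)$.
\begin{itemize}
\item[(a)] Theorem \ref{t:whi} applies if $r\le R$ on $B(x_0,R)$, and Theorem
\ref{t:cont}(a) applies if $r\le\rho$ on $B(x_0,R)$. The constants depend only on
$d$ and $\lambda$.
\item[(b)] Let $D=\R^d$ and
$\liminf_{R\to\infty}R^{-1}\sup_{B_R}r<\infty$. Then every bounded continuous
function $u$ with $\LL u=0$ is constant.
\end{itemize}
\end{corollary}

Part (b) is optimal up to a power of the logarithm: it fails for ordinary ball
means with $r(x)\le c(1+|x|)\log^6(2+|x|)$.

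\medskip
For second order operators, Theorems \ref{t:whi} and \ref{t:cont}(a) go back to
Krylov and Safonov \cite{KS} and Trudinger \cite{Tr}. Bass and Levin \cite{BL}
treated jump kernels of a fixed order. Bass and Kassmann \cite{BK} obtained
H\"older continuity for variable order under a logarithmic continuity assumption
on $\alpha$. The method of Silvestre \cite{Si}, see also \cite{Bae}, needs no
continuity of $\alpha$, but it keeps $\alpha$ away from $0$ and $2$. The two
endpoints were reached when all points share one order or one profile. Caffarelli
and Silvestre \cite{CS} proved estimates that are uniform as the order tends to
$2$ (see also \cite{KKL,SS}), and Kassmann and Mimica \cite{KM} found logarithmic
moduli of continuity at order $0$. Operators with a non-degenerate diffusion part
are studied in \cite{Fo,Mou}. Upper bounds on the mass of the jump measure, in
place of pointwise upper bounds, are used for instance in \cite{KSV,SS}.

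For \eqref{e:onestep} with a constant radius, the Krylov--Safonov theory is due
to Arroyo, Blanc and Parviainen \cite{ABP1,ABP2}; see \cite{DS,KT} for related
results on difference equations. Arbitrary radius functions have been studied for
ball means, where the walk can be compared with Brownian motion. In that case
Hansen and Nadirashvili \cite{HN} proved the Liouville theorem under the bound
$r(x)\le|x|+M$.

As far as we know, the regularity problem for \eqref{e:varorder} with
discontinuous $\alpha$ was open when $\alpha$ may approach $0$ or $2$. So was the
weak Harnack inequality for general $\lambda$-steps with an arbitrary radius
function. Our results do not contain those of \cite{SS}, where the order is fixed
but the kernel may vanish on large sets. We also make no claim about the full
Harnack inequality; see \cite{ABP2} for the case of a constant step.

The main obstacle is the following. The usual proof rescales the equation to
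every cube of a Calder\'on--Zygmund decomposition. Here a small cube may contain
points that behave diffusively next to points from which the process jumps far
away at once, so $u$ need not satisfy a growth lemma on that cube. However, a
long jump from a point where $u$ is small forces the mean of $u$ over a large ball
to be small. We therefore prove the growth lemma for the \emph{minimal function}
$\inf_r\av{u}{B(x,r)}$, and return to $u$ only at the end. The minimal function
was introduced by Cruz-Uribe and Neugebauer \cite{CN} in the theory of weights.
We also use Krylov's idea of building test functions from solutions of the
Monge--Amp\`ere equation, see \cite[Chapter 2]{Kr}.

Section \ref{s:prelim} contains the facts we need about profiles, convex functions
and the minimal function. In Section \ref{s:test} we construct a test function
that works for all admissible generators at once. Theorem \ref{t:whi} is proved in
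Section \ref{s:whi} and Theorem \ref{t:cont} in Section \ref{s:cont}. Section
\ref{s:examples} contains the proofs of the corollaries and the counterexamples.

Constants $C_1,C_2,\dots$ keep their meaning in the whole paper. Constants
$c_1,c_2,\dots$ are positive and local to a proof, and $c$ may change from line to
line. The Lebesgue measure of $E$ is $|E|$. We fix
$$
\ell=3\sqrt d,\qquad \kappa=\frac1{2\sqrt d}.
$$
A cube of diameter $s$ has inradius $\kappa s$.

\section{Preliminary results}\label{s:prelim}

By Taylor's formula, every L\'evy generator satisfies
\begin{equation}\label{e:taylor}
|L\phi|\le c(d)\,\|\phi\|_{C_b^2}\,\Phi(1).
\end{equation}
It is also clear that $\nu(|y|\ge r)\le\Phi(r)$.

Our setting is invariant under dilations. If $u$ is a supersolution of
$\LL u\le f$ and $t>0$, then $t^{-1}u(x_1+\rho\,\cdot)$ is a supersolution, with
right-hand side $f/t$, for the dilated operator. The Pruitt function of that
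operator at $x$ is $\Phi_{x_1+\rho x}(\rho\,\cdot)$, and $K,N,h$ transform in the
same way.

\begin{lemma}\label{l:profile}
For every profile, $K>0$, the function $h$ is non-increasing, and the functions
$r^2K(r)$ and $r^2h(r)$ are non-decreasing. Moreover, for $r>0$ and $\theta\ge1$,
\begin{equation}\label{e:profile}
h(r)=2\int_r^\infty K(s)\frac{ds}s,\qquad K(\theta r)\le\theta^dK(r),\qquad
r^dk(r)\le c(d)K(r).
\end{equation}
\end{lemma}

\begin{proof}
The first assertions follow from the definition of $K$ and from
$h(r)=d\sigma r^{-2}+\int(1\wedge|y|^2r^{-2})k(|y|)\,dy$. The identity in
\eqref{e:profile} follows by integrating
$1\wedge|y|^2r^{-2}=2\int_r^\infty s^{-3}|y|^2\1_{\{|y|<s\}}\,ds$. Since $k$ is
non-increasing,
$$
\int_{B_{\theta r}}|y|^2k(|y|)\,dy
=\theta^{d+2}\int_{B_r}|y|^2k(\theta|y|)\,dy
\le\theta^{d+2}\int_{B_r}|y|^2k(|y|)\,dy
$$
and $K(r)\ge r^{-2}k(r)\int_{B_r}|y|^2dy$. These give the two inequalities.
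\end{proof}

A radially non-increasing kernel is a mixture of uniform distributions on balls.
More precisely, for $0\le r_1<r_2<\infty$ the layer cake formula gives a measure
$m$ on $[r_1,r_2]\setminus\{0\}$ such that
\begin{equation}\label{e:cake}
\int_{|y|<r_2}g(z+y)\,k(|y|\vee r_1)\,dy=\int\av{g}{B(z,r)}\,m(dr)
\end{equation}
for all $z$ and all Borel $g\ge0$.

\begin{lemma}\label{l:convex}
Let $\eta>0$ and let $\Gamma\subset B_1$ be compact with $|\Gamma|\le2\eta$. There
is $W\in C_c^\infty(\R^d)$ which is convex in $B_{7\ell}$ and satisfies
$$
\Delta W\ge d\ \text{ on }\Gamma,\qquad
\sup_{\R^d}|W|+\sup_{B_{7\ell}}|\nabla W|\le c(d)\,\eta^{1/d}.
$$
\end{lemma}

\begin{proof}
Choose a strictly positive $g\in C^\infty(\overline B_{9\ell})$ with $g\ge1$ on
$\Gamma$ and $\int g\le3\eta$. By \cite[Theorem 1.1]{CNS}, the equation
$\det D^2w=g$ has a convex solution $w\in C^\infty(\overline B_{9\ell})$ that
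vanishes on the boundary. (For $d=1$ this is trivial.) On $\Gamma$ we have
$\Delta w\ge d\,g^{1/d}\ge d$. The set $\nabla w(B_{9\ell})$ has measure at most
$3\eta$, and it contains the open ball of radius $\sup|w|/(18\ell)$ centered at
the origin. Hence $\sup|w|\le c\eta^{1/d}$. By convexity,
$|\nabla w|\le\sup|w|$ on $B_{7\ell}$. Multiply $w$ by a smooth cutoff function
with values in $[0,1]$ that equals $1$ on $B_{7\ell}$ and is supported in
$B_{8\ell}$.
\end{proof}

The next lemma is the Calder\'on--Zygmund decomposition in the form of
\cite[Lemma 4.2]{CC}.

\begin{lemma}\label{l:cz}
Let $Q$ be a cube, let $E'\subset E\subset Q$ be measurable, and let
$\delta\in(0,1)$. Suppose that $|E'|\le\delta|Q|$, and that $E$ contains the parent
of every dyadic subcube $Q'$ of $Q$ with $|E'\cap Q'|>\delta|Q'|$. Then
$|E'|\le\delta|E|$.
\end{lemma}

For a bounded Borel function $u$ that is non-negative in $B_{11}$, we define the
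minimal function
\begin{equation}\label{e:minimal}
v(x)=\inf_{0<r\le1}\av{u}{B(x,r)},\qquad x\in B_{10}.
\end{equation}

\begin{lemma}\label{l:minimal}
(a) The function $v$ is upper semi-continuous, and $v\le u$ a.e.

\noindent
(b) If $x,z\in B_{10}$, $0<r\le1$ and $|x-z|\le r/2$, then
$v(x)\le2^d\av{u}{B(z,r)}$.

\noindent
(c) For all $t,\mu>0$, we have
$|\{x\in B_1:\ u(x)>\mu t,\ v(x)<t\}|\le c(d)/\mu$.
\end{lemma}

\begin{proof}
The function $v$ is an infimum of continuous functions, and $v\le u$ at Lebesgue
points. This proves (a). Part (b) holds because $B(x,r/2)\subset B(z,r)$.

Each point of the set in (c) is the center of a ball contained in $B_2$ on which
the mean of $u$ is less than $t$. The set $\{u>\mu t\}$ occupies a proportion at
most $1/\mu$ of such a ball. By the Besicovitch covering theorem, a countable
family of these balls with overlap at most $c(d)$ covers the set. Summing over
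this family proves (c).
\end{proof}

\section{A test function for all generators}\label{s:test}

In this section we work at scale $1$. Given a profile, let $m$ be the measure on
$(0,1/4]$ from \eqref{e:cake} with $r_1=0$ and $r_2=1/4$. For a compact set
$\Gamma$ and $z\in\R^d$, put
$$
S=\sigma+\int r^2\,m(dr),\qquad
S_\Gamma(z)=\sigma\1_{\{z\notin\Gamma\}}
+\int r^2\,\1_{\{\overline B(z,r/2)\not\subset\Gamma\}}\,m(dr).
$$
Since $K(1/4)=16\big(d\sigma+\frac d{d+2}\int r^2m(dr)\big)$, we have
$S\le K(1/4)\le16dS$. Also $h(1)\le(14\ell)^2K(14\ell)+N(14\ell)$. Thus Lemma
\ref{l:profile} gives a constant $C_4=C_4(d)$ such that
\begin{equation}\label{e:S}
S\le16h(1),\qquad h(1)\le C_4S+N(14\ell).
\end{equation}

\begin{prop}\label{p:test}
Let $\Lambda'\ge1$. There are $\eta\in(0,1\wedge|B_1|)$ and $H\ge1$, depending only
on $d$ and $\Lambda'$, with the following property. For every compact
$\Gamma\subset B_1$ with $|\Gamma|\le2\eta$ there is $\phi\in C_b^2(\R^d)$ such that
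$$
|\phi|\le H,\qquad \phi\ge1\ \text{ in }B_{5\ell},\qquad
\phi\le0\ \text{ outside }B_{6\ell},
$$
and such that
\begin{equation}\label{e:test}
L\phi(z)\ge2h(1)-HN(14\ell)-H\1_{\{|z|<1/2\}}S_\Gamma(z),\qquad z\in B_{6\ell},
\end{equation}
whenever $L$ is a L\'evy generator that dominates a profile with
$\Phi(1)\le\Lambda'h(1)$.
\end{prop}

\begin{proof}
We write $h=h(1)$ and $N=N(14\ell)$. All constants depend only on $d$ and
$\Lambda'$.

\emph{Step 1: a radial function.} Fix a radially non-increasing
$\chi\in C_b^2(\R^d)$ with $\chi(x)=-|x|^2$ in $B_{7\ell}$. Let
$1/2\le|z|<6\ell$ and $\delta(y)=\chi(z+y)-\chi(z)$. For $q>0$,
\begin{align*}
e^{-q\chi(z)}L(e^{q\chi})(z)={}&qL\chi(z)+q^2\,\nabla\chi(z)\cdot a\nabla\chi(z)\\
&+\int\big(e^{q\delta(y)}-1-q\delta(y)\big)\nu(dy).
\end{align*}
The integrand is at least $q^2\delta_+(y)^2/2$, and $|\nabla\chi(z)|\ge1$. If
$|y|<r\le1/4$ and $-y\cdot z\ge r|z|/2$, then $\delta(y)\ge r|z|-r^2\ge r/4$.
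Hence $\av{\delta_+^2}{B_r}\ge cr^2$ for $r\le1/4$. By \eqref{e:cake},
\eqref{e:taylor} and \eqref{e:S},
$$
L(e^{q\chi})(z)\ge qe^{q\chi(z)}(c_1qS-c_2h)
\ge qe^{q\chi(z)}\Big(\frac{c_1q}{C_4}(h-N)-c_2h\Big).
$$
Choose $q=C_4(c_2+1)/c_1$. The right-hand side is then at least
$qe^{-36q\ell^2}h-q(c_2+1)N$. Therefore, for $c_3$ large enough, the function
$\psi=c_3(e^{q\chi}-e^{-30q\ell^2})$ satisfies $\psi\ge2$ in $B_{5\ell}$,
$\psi\le-1$ outside $B_{6\ell}$, and
\begin{equation}\label{e:psi}
L\psi\ge3h-c_4N\ \text{ in }B_{6\ell}\setminus B_{1/2},\qquad
|L\psi|\le c_4h\ \text{ in }\R^d .
\end{equation}

\emph{Step 2: a convex correction.} Let $W$ be given by Lemma \ref{l:convex} and
let $z\in B_{6\ell}$. Write $LW(z)$ with the truncation radius $1$. The drift term
and the integral over $|y|\ge1$ are together at most $c_5\eta^{1/d}h$ in absolute
value. As $W$ is convex in $B(z,1)$, we have $\tr(aD^2W(z))\ge\sigma\Delta W(z)$,
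and the integrand is non-negative for $|y|<1$. By \eqref{e:cake},
$$
LW(z)\ge\sigma\Delta W(z)+\int\big(\av{W}{B(z,r)}-W(z)\big)m(dr)-c_5\eta^{1/d}h ,
$$
where $\Delta W(z)$ and the integrand are non-negative. If $z\in\Gamma$, then
$\Delta W(z)\ge1$. If $\overline B(z,r/2)\subset\Gamma$, then $W-|\cdot-z|^2/2$ is
subharmonic in $B(z,r/2)$. Since $W$ is subharmonic in $B(z,r)$, in this case
$$
\av{W}{B(z,r)}-W(z)\ge\av{W}{B(z,r/2)}-W(z)
\ge\frac d{2(d+2)}\cdot\frac{r^2}4\ge\frac{r^2}{24}.
$$
It follows that
\begin{equation}\label{e:W}
LW(z)\ge\tfrac1{24}\big(S-S_\Gamma(z)\big)-c_5\eta^{1/d}h,\qquad z\in B_{6\ell}.
\end{equation}

\emph{Step 3.} Let $c_6=24C_4(c_4+3)$ and $\phi=\psi+c_6W$. Fix $\eta$ so small
that $c_5c_6\eta^{1/d}\le1$ and $c_6|W|\le1$. Then $\phi\ge1$ in $B_{5\ell}$,
$\phi\le0$ outside $B_{6\ell}$, and $|\phi|\le c_3+1$. For
$1/2\le|z|<6\ell$, \eqref{e:psi}, \eqref{e:W} and $S_\Gamma\le S$ give
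$L\phi(z)\ge2h-c_4N$. For $|z|<1/2$, the same estimates and \eqref{e:S} give
\begin{align*}
L\phi(z)&\ge-c_4h+(c_4+3)C_4\big(S-S_\Gamma(z)\big)-h\\
&\ge2h-(c_4+3)N-(c_4+3)C_4S_\Gamma(z).
\end{align*}
This proves \eqref{e:test} with a suitable $H$.
\end{proof}

\section{Weak Harnack inequality}\label{s:whi}

We assume \textbf{(H1)}--\textbf{(H2)} in this section and the next. We prove
slightly more than Theorem \ref{t:whi}: the tail condition may fail at points from
which the long jumps land, on average, where $u$ is large. This extension is needed
for Theorem \ref{t:cont}(b).

\begin{prop}\label{p:whi}
Let $s\le R_0$ and $B(x_0,11s)\subset D$, and let $Q$ be a closed cube of diameter
$s$ centered at $x_0$. Let $u$ be a supersolution of $\LL u\le f$ with $u\ge0$ in
$B(x_0,11s)$. Let $A\ge1$ and $T\in(0,\infty]$. Suppose that every
$x\in B(x_0,10s)$ satisfies at least one of the conditions
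\begin{gather}
h_x(s)\le AK_x(s),\label{e:alt1}\\
T<\infty\quad\text{and}\quad
\int_{|y|\ge s}u_+(x+y)k_x(|y|)\,dy\ge TN_x(s).\label{e:alt2}
\end{gather}
Then, with $\varepsilon\in(0,1)$ and $C_5$ depending only on $d,\Lambda,A$,
$$
\av{(u\wedge T)^\varepsilon}{Q}^{1/\varepsilon}\le C_5\Big(\inf_Qu+F\Big),\qquad
F:=\sup_{x\in B(x_0,10s)}\frac{f+\int u_-(x+y)\,\nu_x(dy)}{h_x(s)} .
$$
\end{prop}

By scaling we may take $x_0=0$ and $s=1$. Let $v$ be the minimal function
\eqref{e:minimal}. Let $\eta$ and $H$ be the constants of Proposition \ref{p:test}
for $\Lambda'=(1+A)\Lambda$, and put $M=5\cdot2^dH$. The key step is the following
growth lemma, which holds at every scale.

\begin{lemma}\label{l:growth}
Under the hypotheses of Proposition \ref{p:whi}, let $x_1\in Q$ and
$0<\rho\le\kappa$, and let $t>0$ satisfy $(1+A)F\le t\le T/M$. If
\begin{equation}\label{e:small}
|\{v<Mt\}\cap B(x_1,\rho)|\le\eta\rho^d,
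\end{equation}
then $u\ge t$ in $B(x_1,5\ell\rho)$ and $v\ge t$ in $\overline B(x_1,\ell\rho)$.
\end{lemma}

\begin{proof}
Note that $\overline B(x_1,6\ell\rho)\subset B_{10}$, because $6\ell\kappa=9$. We
rescale once more so that $x_1=0$, $\rho=1$ and $t=1$. The scale $s$ of
Proposition \ref{p:whi} then becomes a number $R\ge1/\kappa\ge2$. The infimum in
\eqref{e:minimal}, and Lemma \ref{l:minimal}(b), now refer to radii $r\le R$. Put
$B=B_{6\ell}$. Since $\eta<|B_1|$, there is $x'\in B_1$ with $v(x')\ge M$. By Lemma
\ref{l:minimal}(b),
\begin{equation}\label{e:big}
\av{u}{B(z,r)}\ge2^{-d}M=5H\qquad\text{if }z\in B\text{ and }2(|z|+1)\le r\le R .
\end{equation}

\emph{Step 1: choice of profiles.} Let $z\in B$. If \eqref{e:alt1} holds at $z$,
put $\bar k_z=k_z\1_{(0,R)}$. Otherwise put $\bar k_z=k_z$. Let $\bar h_z$ and
$\bar N_z$ correspond to the profile $(\sigma_z,\bar k_z)$, and let $m_z$ be its
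measure from Section \ref{s:test}. In the first case
$h_z(1)-\bar h_z(1)=N_z(R)\le AK_z(R)\le A\bar h_z(1)$. So in both cases
$h_z(1)\le(1+A)\bar h_z(1)$. Consequently $\Phi_z(1)\le\Lambda'\bar h_z(1)$, and
\begin{equation}\label{e:error}
f+\int u_-(z+y)\,\nu_z(dy)\le Fh_z(R)\le Fh_z(1)\le\bar h_z(1).
\end{equation}

\emph{Step 2: choice of test functions.} Call a ball \emph{low} if the mean of $u$
over it is at most $4H$. Let $\Gamma_0\subset B_1$ be the union of the set
$\{z\in\overline B_{1/2}:u(z)\le4H\}$ and of all balls $\overline B(z,r/2)$ such that
$|z|\le1/2$, $0<r\le1/4$ and $B(z,r)$ is low. By Lemma \ref{l:minimal}(a) and (b),
$v<M$ a.e.\ on $\Gamma_0$. By \eqref{e:small} there is an open set $U$ with
$\Gamma_0\subset U\subset B_1$ and $|U|\le2\eta$. Let
$\Gamma_n=\{x:\operatorname{dist}(x,U^c)\ge1/n\}$ for $n\ge1$, and let $\phi_n$ be
the function that Proposition \ref{p:test} assigns to $\Gamma_n$. Put
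$$
V=\{z\in B:u(z)<H\},\qquad \Theta=(u-H)_+-u_- .
$$
Since $\phi_n\le H$ everywhere and $\phi_n\le0$ outside $B$,
\begin{equation}\label{e:theta}
\Theta=0\ \text{ on }V,\qquad u\ge\phi_n+\Theta\ \text{ on }\R^d\setminus V .
\end{equation}

\emph{Step 3: a pointwise inequality.} Fix $z\in V$ and set
$J=\int(u-H)_+(z+y)\,k_z(|y|)\,dy$. We bound $J$ from below in three ways. First,
by \eqref{e:cake},
$$
J\ge3H\int r^2\,\1_{\{B(z,r)\text{ is not low}\}}\,m_z(dr).
$$
Second, suppose that $14\ell<R$. Apply \eqref{e:cake} with $r_1=14\ell$ and
$r_2=R$. The resulting measure has total mass at least $N_z(14\ell)-N_z(R)$, and
\eqref{e:big} applies to all radii in $[14\ell,R]$. Thus, whether or not
$14\ell<R$,
$$
J\ge3H\big(N_z(14\ell)-N_z(R)\big)_+ .
$$
Third, if \eqref{e:alt1} fails at $z$, then \eqref{e:alt2} holds with $T\ge M$, and
$J\ge(M-H)N_z(R)\ge3HN_z(R)$. Averaging these bounds, we get in both cases
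\begin{equation}\label{e:J}
J\ge H\bar N_z(14\ell)+H\int r^2\,\1_{\{B(z,r)\text{ is not low}\}}\,m_z(dr).
\end{equation}
Now \eqref{e:test}, \eqref{e:error} and \eqref{e:J} give, for $z\in V$,
\begin{equation}\label{e:G}
G_n(z):=L_z\phi_n(z)+\int\Theta(z+y)\,\nu_z(dy)-f\ge\bar h_z(1)-HD_n(z).
\end{equation}
Here $D_n(z)=0$ for $|z|\ge1/2$, while for $|z|<1/2$,
$$
D_n(z)=\sigma_z\1_{\{z\notin\Gamma_n\}}
+\int r^2\,\1_{\{B(z,r)\text{ is low},\ \overline B(z,r/2)\not\subset\Gamma_n\}}\,m_z(dr).
$$
By \eqref{e:S}, $0\le D_n(z)\le16\Phi_z(1)$. The point $z$ and the closed balls in
the last display lie in $\Gamma_0$, and every compact subset of $U$ lies in
$\Gamma_n$ for large $n$. By dominated convergence, $D_n(z)\to0$ for each $z\in V$.

\emph{Step 4: $u\ge1$ in $B_{5\ell}$ in case \textbf{(V)}.} In this case $\Gamma_0$
is compact. Indeed, the first set in its definition is closed. Suppose that
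$B(z_j,r_j)$ are low and $(z_j,r_j)\to(z,r)$. If $r>0$, then $B(z,r)$ is low. If
$r=0$, then $u(z)\le4H$ by lower semi-continuity, because each low ball contains a
point where $u\le4H$. So we can fix $n$ with $\Gamma_0\subset\Gamma_n$. Then $D_n=0$
and $G_n>0$ on $V$.

Suppose that the minimum of $u-\phi_n$ over $\overline B$ equals $-\delta<0$ and is
attained at $z$. Then $z\in V$, since $u\ge0\ge\phi_n$ on $\partial B$ and
$\phi_n\le H$. By \eqref{e:theta}, $u-(\phi_n-\delta)\ge\Theta$ on $\R^d$. Property
\textbf{(V)} with the test function $\phi_n-\delta$ gives $G_n(z)\le0$, a
contradiction. Hence $u\ge\phi_n\ge1$ in $B_{5\ell}$.

\emph{Step 5: $u\ge1$ in $B_{5\ell}$ in case \textbf{(P)}.} As $H\ge1$, it suffices
to consider $x\in V\cap B_{5\ell}$. Let $X$ be the process for $x$ and $B$, and let
$\zeta=\inf\{t:X_t\notin V\}$. Then $\zeta\le\tau<\infty$ a.s. The right-continuity
of $X$ and of $u(X_{t\wedge\tau})$ shows that $X_\zeta\notin V$.

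By \cite[Theorem II.2.42]{JS}, up to time $\tau$ the jump measure of $X$ has
compensator $\nu_{X_t}(dy)\,dt$. We have $\Theta(X_t)=0$ for $t<\zeta$. If $X$ does
not jump at $\zeta$, then $X_\zeta\in\overline B$ and so $\Theta(X_\zeta)\ge0$.
Therefore, for every $t_1>0$,
\begin{align*}
\E\,\Theta(X_{t_1\wedge\zeta})
&\ge\E\sum_{t\le t_1\wedge\zeta}\Theta(X_t)\1_{\{X_t\ne X_{t-}\}}\\
&=\E\int_0^{t_1\wedge\zeta}\!\!\int\Theta(X_t+y)\,\nu_{X_t}(dy)\,dt .
\end{align*}
The sum has at most one non-zero term, so the compensation formula can be applied
to $\Theta_+$ and $\Theta_-$ separately. By \eqref{e:theta},
$u\ge\phi_n+\Theta-H\1_V$ on $\R^d$. Optional stopping now yields
\begin{align*}
u(x)&\ge\E\big[u(X_{t_1\wedge\zeta})-f\cdot(t_1\wedge\zeta)\big]\\
&\ge\phi_n(x)+\E\int_0^{t_1\wedge\zeta}G_n(X_t)\,dt-H\,\P(\zeta>t_1).
\end{align*}
The functions $G_n$ are Borel and uniformly bounded from below on $V$, and
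$\liminf_nG_n\ge0$ there. By Fatou's lemma, $u(x)\ge1-H\,\P(\zeta>t_1)$. Let
$t_1\to\infty$.

\emph{Step 6: the bound on $v$.} Let $|x|\le\ell$ and $r\le R$. If $r\le4\ell$, then
$B(x,r)\subset B_{5\ell}$, and $\av{u}{B(x,r)}\ge1$ by Steps 4 and 5. If $r>4\ell$,
the same bound follows from \eqref{e:big}. Thus $v(x)\ge1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:whi}]
Fix $t_0>\inf_Qu+(1+A)F$. Put $\delta=1-2^{-d}\eta$ and
$E_j=\{x\in Q:v(x)\ge M^jt_0\}$. Let $j\ge0$ be such that $M^{j+1}t_0\le T$.

Suppose that a dyadic cube $Q'\subset Q$, with center $x_1$ and side $2\rho$,
satisfies $|E_{j+1}\cap Q'|>\delta|Q'|$. Then \eqref{e:small} holds with $t=M^jt_0$.
If $Q'=Q$, Lemma \ref{l:growth} gives $u\ge t_0$ on $Q$, which is false. Hence
$|E_{j+1}|\le\delta|Q|$. If $Q'\ne Q$, the parent of $Q'$ lies in
$\overline B(x_1,\ell\rho)$, so it is contained in $E_j$ by Lemma \ref{l:growth}.
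Lemma \ref{l:cz} gives $|E_{j+1}|\le\delta|E_j|$.

By iteration there is $\beta\in(0,1]$, depending only on $\delta$ and $M$, such that
$$
|\{v\ge\mu t_0\}\cap Q|\le c\mu^{-\beta},\qquad1\le\mu\le T/t_0 .
$$
Together with Lemma \ref{l:minimal}(c), applied with $t=\mu t_0$, this gives
$$
|\{u\wedge T>\mu^2t_0\}\cap Q|\le c\mu^{-\beta}+c\mu^{-1}.
$$
The last bound holds for all $\mu\ge1$, since the set is empty when $\mu>T/t_0$.
Integration gives $\av{(u\wedge T)^\varepsilon}{Q}\le ct_0^\varepsilon$ with
$\varepsilon=\beta/4$. Let $t_0$ decrease to $\inf_Qu+(1+A)F$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:whi}]
Let $s=R/20$. By Lemma \ref{l:profile}, for $x\in B(x_0,R)$,
$$
h_x(R)\le h_x(s)\le20^2h_x(R)\le20^{d+2}AK_x(s).
$$
So Proposition \ref{p:whi} applies, with $T=\infty$, to the axis-parallel cube $Q_x$
of diameter $s$ centered at any $x\in B(x_0,R/2)$. Its error term is at most the
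supremum $F_0$ in the statement of the theorem. If $|x-x'|\le\kappa s$, then
$|Q_x\cap Q_{x'}|\ge2^{-d}|Q_x|$, and hence
$$
\inf_{Q_{x'}}u\le c\av{u^\varepsilon}{Q_x}^{1/\varepsilon}
\le c\Big(\inf_{Q_x}u+F_0\Big).
$$
Any two points $x,x'$ of $B(x_0,R/2)$ are joined by at most $c(d)$ such steps.
Therefore $\av{u^\varepsilon}{Q_{x'}}^{1/\varepsilon}\le c(u(x)+F_0)$. It remains to
cover $B(x_0,R/2)$ by $c(d)$ cubes $Q_{x'}$ and to take the infimum over $x$.
\end{proof}

\section{Continuity of solutions}\label{s:cont}

In both parts of Theorem \ref{t:cont} we may assume that
\begin{equation}\label{e:norm}
x_0=0,\qquad R=1,\qquad\osc_{\R^d}u\le1,\qquad f\le h_x(1)\ \text{ for }x\in B_1 .
\end{equation}
Both proofs use the same bound on negative parts. Let $1\ge r_0>\dots>r_j$ and
$\vartheta\in(0,1)$, and suppose that $\osc_{B_{r_i}}u\le\vartheta^i$ for $i\le j$.
Let $w=u-\inf_{B_{r_j}}u$ and $|x|<r_j/2$. If $|y|<r_i/2$, then
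$w_-(x+y)\le\vartheta^i$, and if $|y|<r_j/2$, then $w_-(x+y)=0$. Also $w_-\le1$
everywhere. By \textbf{(H2)},
\begin{equation}\label{e:neg}
\int w_-(x+y)\,\nu_x(dy)\le\Lambda\sum_{i=0}^j\vartheta^{i-1}h_x(r_i/2).
\end{equation}

\begin{proof}[Proof of Theorem \ref{t:cont}(a)]
Put $\delta=2/A$. By \eqref{e:profile} and \textbf{(T$_r$)}, we have
$h_x'(r)\le-\delta h_x(r)/r$ for a.e.\ $r\in[\rho,1]$. Hence
\begin{equation}\label{e:power}
h_x(r)\le(s/r)^\delta h_x(s),\qquad\rho\le s\le r\le1 .
\end{equation}
Let $\vartheta\in[1/2,1)$ and $\theta\in(0,1/4]$ with $\theta^\delta\le1/4$ be
constants to be chosen below. Put $r_j=\theta^j$ and $\omega_j=\osc_{B_{r_j}}u$. It
suffices to prove that $\omega_j\le\vartheta^j$ as long as $r_j\ge\rho$. This holds
for $j=0$. Assume it up to $j$, and let $r_{j+1}\ge\rho$.

Replacing $u$ by $-u$ if necessary, we may assume that $w=u-\inf_{B_{r_j}}u$ is at
least $\omega_j/2$ on half of $B_{r_{j+1}}$. We apply Theorem \ref{t:whi} to $w$
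with the radius $s=2r_{j+1}\le r_j/2$. By \eqref{e:norm}, \eqref{e:neg} and
\eqref{e:power}, the error term is at most
$$
s^\delta+\Lambda\sum_{i=0}^j\vartheta^{i-1}\big(4\theta^{j+1-i}\big)^\delta
\le c\,\vartheta^j\sum_{l\ge1}(2\theta^\delta)^l\le c_1\theta^\delta\vartheta^j .
$$
We obtain $\inf_{B_{r_{j+1}}}w\ge c_2\omega_j-c_1\theta^\delta\vartheta^j$, where
$c_1$ and $c_2\in(0,1)$ depend only on $d,\Lambda,A$. Thus
$$
\omega_{j+1}\le(1-c_2)\omega_j+c_1\theta^\delta\vartheta^j .
$$
The induction closes if $\vartheta=1-c_2/2$ and $c_1\theta^\delta\le c_2/2$.
\end{proof}

In part (b) the tail condition need not hold uniformly at small scales. We choose
the scale according to the solution, so that \eqref{e:alt2} holds at the points
where \eqref{e:alt1} fails. The selection is the argument known as Pliss's lemma
\cite{Pl}.

\begin{proof}[Proof of Theorem \ref{t:cont}(b)]
The substitution $y=rz$ in the definition of $K_x(r)$ shows that $K_x$ is
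non-increasing on $(0,1]$. By \eqref{e:profile}, the function
$t\mapsto h_x(e^{-t})$ is therefore convex on $[0,\infty)$, and its slope is at
least $2K_x(1)\ge2h_x(1)/A$. It follows that
\begin{equation}\label{e:log}
h_x(r)\le\frac{A+\log(1/r)}{\log(1/s)}\,h_x(s),\qquad0<s<r\le1 .
\end{equation}
Let $\vartheta\in[1/2,1)$ and a large integer $G\ge4$ be chosen below. The constants
$c_i$ in this proof do not depend on them. Put $n_j=G^j$, $r_j=2^{-n_j}$ and
$\omega_j=\osc_{B_{r_j}}u$. It suffices to prove that $\omega_j\le\vartheta^j$ for
all $j$, because $\vartheta^j$ is a negative power of $n_j$. Assume this up to $j$,
and write $n=n_j$. We may suppose that $\omega_j>0$.

\emph{Step 1: choice of a scale.} Let $w=u-\inf_{B_{r_j}}u$ and
$Z_i=B_{2^{-i}}\setminus B_{2^{-i-1}}$. Call an integer $i\in[n,Gn]$ \emph{good} if
$w\ge\omega_j/2$ on at least half of $Z_i$. Replacing $u$ by $-u$ if necessary, we
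may assume that at least half of these integers are good. Let $i_0$ maximize
$$
\Pi(i)=\sum_{l=n}^i\Big(\1_{\{l\text{ good}\}}-\frac14\Big),\qquad n-1\le i\le Gn .
$$
Then $i_0-n+1\ge\Pi(i_0)\ge(Gn-n+1)/4$, so $i_0\ge Gn/4$. Moreover,
\begin{equation}\label{e:pliss}
\sum_{l=i}^{i_0}\Big(\1_{\{l\text{ good}\}}-\frac14\Big)\ge0,\qquad n\le i\le i_0 .
\end{equation}
In particular $i_0$ is good. Put $s=2^{-i_0}/\kappa$, and let $Q$ be a closed cube of
diameter $s$ centered at $0$. It contains $Z_{i_0}$ and $B_{r_{j+1}}$. If $G$ is
large in terms of $d$, then $11s<r_j/2$ and $\log(1/s)\ge Gn/8$. By \eqref{e:log},
\begin{equation}\label{e:ratio}
h_x(r_i/2)\le c_1G^{i-j-1}h_x(s),\qquad0\le i\le j,\quad x\in B_1 .
\end{equation}
Together with \eqref{e:norm} and \eqref{e:neg}, this shows that the error term of
Proposition \ref{p:whi} for $w$ at scale $s$ satisfies
\begin{equation}\label{e:F}
F\le c\,\vartheta^j\sum_{l\ge1}(2/G)^l\le c_2\vartheta^j/G .
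\end{equation}

\emph{Step 2: one of \eqref{e:alt1} and \eqref{e:alt2} holds.} Fix $x\in B_{10s}$,
and let $p_i=2^{-id}k_x(2^{-i})$ for $i\ge0$. This sequence is non-decreasing. Let
$i_*$ be the least integer with $2^{i_*}\ge22/\kappa$, and put
$$
\Sigma=\sum_{n\le i\le i_0-i_*}\1_{\{i\text{ good}\}}\,p_{i-1}.
$$
If $i\le i_0-i_*$ and $x+y\in Z_i$, then $s\le|y|\le2^{-i+1}$. Therefore
\begin{equation}\label{e:far}
\int_{|y|\ge s}w_+(x+y)k_x(|y|)\,dy\ge c_3\,\omega_j\Sigma .
\end{equation}
Summation by parts, \eqref{e:pliss} and the monotonicity of $(p_i)$ give
$$
\sum_{i=n}^{i_0}p_{i-1}\le4\sum_{i=n}^{i_0}\1_{\{i\text{ good}\}}\,p_{i-1}
\le4\Sigma+4i_*p_{i_0}.
$$
By Lemma \ref{l:profile}, $p_{i_0}\le cK_x(\kappa s)\le cK_x(s)$. The integral of
$k_x(|y|)$ over $Z_{i-1}$ is at most $cp_i$. Using \eqref{e:ratio} with $i=j$, we get
\begin{align*}
h_x(s)&\le K_x(s)+c\sum_{i=n+1}^{i_0}p_i+N_x(r_j)\\
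&\le c_4\big(K_x(s)+\Sigma\big)+\frac{c_1}G\,h_x(s).
\end{align*}
Let $G\ge2c_1$. Then either $h_x(s)\le4c_4K_x(s)$, or
$\Sigma\ge h_x(s)/(4c_4)\ge N_x(s)/(4c_4)$. In view of \eqref{e:far}, the hypotheses
of Proposition \ref{p:whi} hold for $w$, with $1\vee4c_4$ in place of $A$ and with
$T=c_5\omega_j$ for some $c_5\le1/2$.

\emph{Step 3.} Since $i_0$ is good, $w\wedge T=T$ on a subset of $Q$ of measure at
least $c(d)|Q|$. Proposition \ref{p:whi} and \eqref{e:F} give
$\inf_Qw\ge c_6\omega_j-c_2\vartheta^j/G$ with $c_6\in(0,1)$. Hence
$$
\omega_{j+1}\le(1-c_6)\omega_j+c_2\vartheta^j/G .
$$
The induction closes if $\vartheta=1-c_6/2$ and $G\ge2c_2/c_6$.
\end{proof}

\section{Examples}\label{s:examples}

\subsection{Operators of variable order}

\begin{proof}[Proof of Corollary \ref{c:order}]
Take $\sigma_x=0$ and $k_x(r)=\Lambda_0^{-1}r^{-d-\alpha(x)}\1_{\{r<1\}}$. Then
$r^dk_x(r)$ is non-increasing. Writing $\alpha=\alpha(x)$ and
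$c_1=d|B_1|/\Lambda_0$, we have for $r\le1$
$$
K_x(r)=\frac{c_1r^{-\alpha}}{2-\alpha},\qquad
N_x(r)=c_1\int_r^1t^{-1-\alpha}\,dt
\le c_1r^{-\alpha}\Big(\frac1\alpha\wedge\log\frac1r\Big).
$$
In particular $h_x(r)\ge c_1/2$. Since $n$ is even, $b_r=0$ and
$\Phi_x(r)\le\Lambda_0^2h_x(r)+\Lambda_0$. So \textbf{(H2)} holds with $R_0=1$ and
$\Lambda=\Lambda(d,\Lambda_0)$.

For $R\le1$, condition \textbf{(T$_R$)} holds with $A=1+2\log(1/R)$. Thus Theorem
\ref{t:cont}(b) applies in every ball of radius at most $1$ contained in $D$, and
$A=1$ when $R=1$. If $\alpha\ge\alpha_0>0$, then \textbf{(T$_r$)} holds for all
$r\le1$ with $A=2/\alpha_0$, and Theorem \ref{t:cont}(a) applies.
\end{proof}

The value $\alpha(x)=2$ can be included. At such points one takes
$L_x=\tr(a(x)D^2)$ with $\Lambda_0^{-1}I\le a(x)\le\Lambda_0I$, and the profile
$(\Lambda_0^{-1},0)$. So the operator may be local on an arbitrary subset of $D$ and
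purely non-local on its complement.

\subsection{Random walks with arbitrary step size}

\begin{proof}[Proof of Corollary \ref{c:step}]
Write $r=r(x)$, and take $\sigma_x=0$ and
$k_x=\lambda r^{-d}\1_{(0,\lambda r)}$. Then
$h_x(s)\ge c(d,\lambda)(1\wedge r^2/s^2)$. The drift
$b_s=\int_{|y|<s}y\,P_x(dy)$ vanishes for $s>r$, and $|b_s|\le s$ for all $s$. Hence
$\Phi_x(s)\le2(1\wedge r^2/s^2)$, and \textbf{(H2)} holds with $R_0=\infty$. If
$\theta\ge1$ and $r\le\theta s$, then $N_x(\theta s)=0$, and Lemma \ref{l:profile}
gives
$$
h_x(s)\le\theta^2h_x(\theta s)=\theta^2K_x(\theta s)\le\theta^{d+2}K_x(s).
$$
The case $\theta=1$ proves (a).

In (b) there are $\theta\ge1$ and $R_n\to\infty$ such that $r\le\theta R_n$ on
$B_{R_n}$. The functions $w_1=u-\inf u$ and $w_2=\sup u-u$ are non-negative on
$\R^d$ and satisfy \textbf{(V)} with $f=0$. By Theorem \ref{t:whi},
$$
\Big(\osc_{\R^d}u\Big)^\varepsilon
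\le\sum_{i=1}^2\av{w_i^\varepsilon}{B_{R_n/2}}
\le\sum_{i=1}^2\Big(C_1\inf_{B_{R_n/2}}w_i\Big)^\varepsilon ,
$$
and the right-hand side tends to $0$.
\end{proof}

Continuity of $u$ is not needed if $P_x$ is Borel in $x$ and $r$ is locally bounded
away from zero. In that case the walk with exponential holding times leaves every
ball compactly contained in $D$, so bounded Borel solutions satisfy \textbf{(P)}.
The constants do not depend on the lower bound for $r$.

The corollary also applies to tug-of-war with noise. Let $u$ be bounded and
continuous, and suppose that
$$
u(x)=\frac{p(x)}2\Big(\max_{\overline B(x,r(x))}u+\min_{\overline B(x,r(x))}u\Big)
+(1-p(x))\av{u}{B(x,r(x))},
$$
where $0\le p\le p_0<1$. Let $P_x$ give mass $p(x)/2$ to each of two points $\pm y$
and spread the rest uniformly over $B_{r(x)}$. If $x+y$ is a minimum point, then
$\LL u(x)\le0$. If it is a maximum point, then $\LL u(x)\ge0$. So $u$ is a solution
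in our sense, for any radius function $r$.

\subsection{Sharpness}\label{ss:sharp}

\emph{The tail condition is necessary.} Let $L$ be the isotropic generator with
$a=\sigma I$, $b_r=0$ and $\nu(dy)=k(|y|)\,dy$, and let $R=1$ and $D=B_2$. Fix a
non-zero $\varphi\in C_c^\infty(B_{1/8})$ with $\varphi\ge0$. By \eqref{e:profile},
$L\varphi\le cK(1)+ck(1)\le c_1K(1)$. Suppose that $h(1)\ge32\cdot4^dK(1)$. Then
$$
N(4)=h(4)-K(4)\ge h(1)/16-4^dK(1)\ge h(1)/32 .
$$
Since $L\1_{B_2}\le-N(4)$ in $B_2$, the function
$$
u=\varphi+32c_1\frac{K(1)}{h(1)}\1_{B_2}
$$
is a non-negative supersolution of $Lu\le0$ in $B_2$. Hence, for any fixed
$\varepsilon$, the constant in Theorem \ref{t:whi} is at least
$c(d,\varepsilon)h(1)/K(1)$. The weak Harnack inequality at scale $R$ therefore holds
uniformly over the operators built from a given family of profiles if and only if
\textbf{(T$_R$)} holds uniformly over that family.

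\medskip
\emph{The monotonicity of the profiles cannot be dropped.} In \eqref{e:onestep}, let
$P_x$ be uniform on the annulus $\{r(x)/2<|y|<r(x)\}$, where $r(x)=1/2$ for
$|x|\le1/8$ and $r(x)=(|x|-1/8)\wedge1$ otherwise. Take the density of $P_x$ for
$k_x$. Apart from monotonicity, all hypotheses of Theorem \ref{t:whi} hold with
$\Lambda=A=R=1$. The function $\varphi$ above has mean zero over each of these annuli
centered at $x$, so it is a supersolution. But $\inf_{B_{1/2}}\varphi=0$.

\medskip
\emph{The growth of $r$ in Corollary \ref{c:step}(b).} Let $R_1=1$ and
$R_{j+1}=8j^2R_j$. Define a continuous radial function $u$ as follows. It vanishes on
$B_{R_2}$. For $j\ge2$ it equals $(-1)^j(1-1/j)$ for $2R_j\le|x|\le R_{j+1}$, and it
is affine in $|x|$ for $R_j\le|x|\le2R_j$.

Given $x$, let $j\ge1$ be the least integer with $|x|\le R_{j+1}$, so that
$|u(x)|\le1-1/j$. For $i>j$, the ball $B(x,R_{i+1}/2)$ is contained in $B_{R_{i+1}}$,
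and $B_{2R_i}$ occupies a proportion at most $1/(2i^2)$ of it. Hence
$$
(-1)^i\av{u}{B(x,R_{i+1}/2)}\ge1-\frac1i-\frac1{i^2}>1-\frac1{i-1}\ge|u(x)| .
$$
Take $i=j+1$ and $i=j+2$. The intermediate value theorem gives a radius
$r(x)\le R_{j+3}$ with $\av{u}{B(x,r(x))}=u(x)$. Since $8^{j-1}\le R_j\le1+|x|$, we
have
$$
r(x)\le cj^6R_j\le c(1+|x|)\log^6(2+|x|).
$$
The function $u$ is bounded, continuous and not constant.

\end{document}
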